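# Real zeros of the Kazhdan–Lusztig and Z-polynomials of braid matroids and Dowling geometries

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Kazhdan–Lusztig polynomial $P_M(t)$ and the $Z$-polynomial $Z_M(t)$ of a loopless matroid $M$ are determined by three conditions [EPW, PXY]:

- $P_M=1$ in rank $0$.
- $\deg P_M<\frac12\operatorname{rk}M$ in positive rank.
- The sum over flats $Z_M=\sum_F t^{\operatorname{rk}F}P_{M/F}$ is palindromic of degree $\operatorname{rk}M$.

Gedeon, Proudfoot and Young conjectured that all zeros of $P_M$ are real and negative [GPY, Conj. 3.2]. Proudfoot, Xu and Young conjectured the same for $Z_M$ [PXY, Conj. 5.1].

The motivating examples of the theory are the braid matroids $M(K_{n+1})$. They are the case $|G|=1$ of the rank $n$ Dowling geometries $Q_n(G)$, where $G$ is a finite group. The case $|G|=2$ is the Coxeter arrangement of type $B_n$.

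**Previous results.** The conjecture for $P_M$ fails for general matroids, where even unimodality fails [CL]. Real-rootedness of $P_M$ is known for fans, wheels and whirls [LXY]. Both conjectures hold for thagomizer matroids and $K_{2,n}$ [Z1], and for sparse paving matroids [XZ, Z2]. Every $Z_M$ is unimodal and $\gamma$-positive [BHMPW, FMSV].

For braid matroids and Dowling geometries, real-rootedness was known only in bounded rank:

- for both polynomials and every $G$, when $n\le15$ [FL2, Prop. 5.2];
- for $Z$ and $|G|\le2$, when $n\le30$ [PXY, §5].

**Theorem.** *Let $G$ be any finite group and $n\ge16$. Then $P_{Q_n(G)}$ has $\lfloor (n-1)/2\rfloor$ distinct negative zeros, and $Z_{Q_n(G)}$ has $n$ distinct negative zeros.*

Together with the computation of Ferroni and Larson for $n\le15$, this settles both conjectures for the whole family.

**Corollary.** *For all $n$ and $G$, the polynomials $P_{Q_n(G)}$ and $Z_{Q_n(G)}$ have only real negative zeros. In particular their coefficients are log-concave.*

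I know of no earlier proof even of the unimodality of $P_{M(K_n)}$. The related interlacing conjectures are not treated here.

**Method.** We view the generating function as in Manin [M], who follows Kontsevich: a sum over trees is the critical value of a potential. As in Zagier's asymptotic formula in [M, §0.3], its coefficients are then governed by the points where the critical point degenerates.

Ferroni and Larson expressed our polynomials through series-parallel matroids, which are encoded by trees. For $t<0$ the critical point degenerates at two conjugate points, so the polynomials oscillate. We control the oscillation by singularity analysis [FO] with explicit constants. The first few sign changes come instead from a dominant-term argument in the style of Hutchinson [H]. (Bérczi and Kiem [BK] proved real-rootedness of Manin's polynomials for $\overline M_{0,n}$ by a different method.)

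## 2. The sum over trees

Put $\lambda=1/|G|$, so that $\lambda=1$ or $\lambda\le\frac12$. Write $P_n=\lambda^nP_{Q_n(G)}$ and $Z_n=\lambda^nZ_{Q_n(G)}$.

A matroid is *quasi series-parallel* (QSP) if it is the cycle matroid of a graph with no $K_4$ minor. Give it the weight $\lambda^{\#\text{connected components}}$. We use three known facts.

**(F1)** [FL2, Thm. 1.1] The coefficient $[t^j]Z_n$ is the total weight of QSP matroids on $[n]$ of rank $n-j$, or by duality of rank $j$. The coefficient $[t^j]P_n$ is the total weight of the simple ones of rank $n-j$.

**(F2)** [FL1, Cor. 2.12] There are $(2j-3)!!\,(2j-1)^{j-2}$ simple QSP matroids of rank $j$ on $[2j-1]$. All of them are connected.

**(F3)** [FL1, Prop. 2.3, after Drake] The exponential generating function of connected QSP matroids, with $t$ marking rank, is $C=(1+t)x+t\int_0^xu\,dx$, where
$$x=f(u):=\log(1+u)+t^{-1}\log(1+tu)-u.$$

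Here $\int u\,dx$ is a sum over leaf-labelled trees whose interior vertices are alternately series and parallel. As in [M, §0.6], it is the critical value of the potential $xu-\int_0^uf$. Evaluating this value gives
$$C=\log(1+u)+\log(1+tu)-tu^2/2 .$$

By (F1), $\sum Z_nx^n/n!=e^{\lambda C}$. Sorting matroids by their loops and parallel classes gives
$$Z_n=\sum_m \mathsf h_{n-m}(\lambda,\lambda+1,\dots,\lambda+m)\,t^{n-m}P_m, \tag{1}$$
where $\mathsf h_d$ is the complete homogeneous symmetric polynomial. Equivalently,
$$e^{\lambda C}=e^{\lambda tx}\sum_m \frac{P_m}{m!}\Big(\frac{e^{tx}-1}{t}\Big)^m .$$

From now on, with $\varepsilon>0$ and $0<\omega<\pi/2$,
$$t=-\tau,\qquad \tau=\varepsilon^2,\qquad \varepsilon=\tan\omega,\qquad \rho=\sqrt{1+\tau},\qquad a=\varepsilon/\rho^2,\qquad v=\varepsilon u .$$
We treat two cases together:

- **Case P:** $F_n=P_n(-\tau)$ and $\mu=\tau$.
- **Case Z:** $F_n=Z_n(-\tau)$, $\mu=0$ and $\varepsilon\le1$.

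Put $w=e^{-\mu x}$ and $y=(1-w)/\mu$. For $\mu=0$ all formulas are read as limits, so $y=x$. In both cases
$$\sum F_n\frac{y^n}{n!}=e^{\lambda L},\qquad L=\log(1+v/\varepsilon)+\log(1-\varepsilon v)+\frac{v^2}{2}+\mu x,$$
where
$$x=X(v):=\log(1+v/\varepsilon)-\tau^{-1}\log(1-\varepsilon v)-v/\varepsilon .$$
Differentiating,
$$\frac{dv}{dx}=\frac{(\varepsilon+v)(1-\varepsilon v)}{1+v^2},\qquad \frac{dL}{dx}=1-\tau+\mu-\varepsilon v. \tag{2}$$

## 3. The first sign changes

For $j\ge1$ put
$$z_j=2j-1+\lambda,\qquad \alpha_j=\frac{(2j-1)^{j-3}}{2^{j-1}(j-1)!},\qquad A_j=\lambda\alpha_jz_j^n .$$
Also put $A_0=\lambda^n$, $r_j=\alpha_{j+1}/\alpha_j$ and $\Lambda_j=A_j^2/(A_{j-1}A_{j+1})$.

**Proposition 1.** *Let $n\ge16$, $j\ge1$ and $5j^2\le2n$. Then $(-1)^jF_n>0$ at $\tau_j=(A_{j-1}/A_{j+1})^{1/2}$. These points increase with $j$. If $j\ge2$, then $\Lambda_j\ge9$.*

*Proof.* **Upper bound.** Consider pairs consisting of a matroid $M'$ as in (F2) and a map $[n]\to\{0,1,\dots,2j-1\}$. Regard $0$ as a loop and pull $M'$ back to $[n]$.

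Every QSP matroid of rank $j$ arises in this way. Indeed, an edge-maximal simple graph on $j+1$ vertices with no $K_4$ minor has $2j-1$ edges [D, §7.3]. The group $S_{2j-1}$ acts freely on the pairs giving that matroid, because an automorphism of a simple binary matroid that fixes a basis pointwise is trivial.

The matroid has weight at most $\lambda^{1+\#\text{loops}}$, and there are $(2j-1)!\,\alpha_j$ choices of $M'$. Hence, for all $j$ and $n$,
$$0\le[t^j]P_n\le[t^j]Z_n\le A_j .$$

**Lower bound.** Maps whose image contains $[2j-1]$ produce each resulting matroid exactly $(2j-1)!$ times, and its weight is exactly $\lambda^{1+\#\text{loops}}$. Therefore
$$[t^j]Z_n\ge A_j\big(1-(2j-1)(1-1/z_j)^n\big). \tag{3}$$
Since $\mathsf h_d\le \mathsf h_1\mathsf h_{d-1}$, equation (1) gives $Z_n-P_n\le\binom{n+1}2tZ_{n-1}$ coefficientwise. So for $j\ge2$,
$$1-\frac{[t^j]P_n}{A_j}\le(2j-1)\Big(1-\frac1{2j}\Big)^n+\frac{n(n+1)}{4jr_{j-1}}\Big(1-\frac1j\Big)^{n-1}.$$
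For $j=1$ the last term is replaced by $\binom{n+1}22^{-n}$.

We have $r_1=\frac16$, $r_2=\frac34$, $r_3=\frac76$, and $r_j\ge1$ for $j\ge3$. Both terms decrease with $n$ in our range. They are at most $0.076$ and $0.009$, the worst case being $(j,n)=(3,23)$. For $j\ge4$, bound the two powers by $e^{-n/(2j)}$ and $e^{-n/j}$. Thus $[t^j]P_n\ge0.91A_j$.

**Dominance.** Expanding logarithms gives
$$r_j=e^{1-d_j}\Big(\frac{2j-1}{2j+1}\Big)^{5/2},\qquad 0<d_j=\sum_{l\ge1}\frac{(2j)^{-2l}}{2l(2l+1)}<\frac1{20j^2}.$$
Hence $r_{j-1}/r_j\ge(1-j^{-2})^9$ for $j\ge2$, and $r_{j-1}/r_j\ge0.8$ for $j\ge4$. Moreover
$$\Lambda_j\ge\frac{r_{j-1}}{r_j}(1-j^{-2})^{-n}\quad(j\ge2),\qquad \Lambda_1=6\lambda\Big(1+\frac{1-\lambda}{\lambda(\lambda+3)}\Big)^n\ge6 .$$
So the whole sequence $(A_j)$ is strictly log-concave, and $\Lambda_j\ge9$ for $j\ge2$ in our range.

Put $\chi=\Lambda_j^{-1/2}$. Log-concavity gives $A_{j\pm l}\tau_j^{j\pm l}\le\chi^lA_j\tau_j^j$. Relative to $A_j\tau_j^j$, the terms of sign $(-1)^{j+1}$ therefore total at most $2\chi/(1-\chi^2)\le\frac34$ if $j\ge2$. If $j=1$ they total at most $\chi+\chi/(1-\chi^2)<0.9$. ∎

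## 4. Analytic continuation of the critical point

The critical point degenerates at $v=\pm i$. Write $x_\pm=X(\pm i)=x_0\pm i\theta$, so that
$$x_0=\log\frac\rho\varepsilon-\frac{\log\rho}\tau,\qquad \theta=\frac\pi2-\omega-\frac{\varepsilon-\omega}\tau .$$
Integrating $X'$ from $0$ to $i$ gives
$$\rho^2x_+=\int_0^1\frac{(1-s^2)\big(s\cos2\omega+ia(1+s^2)\big)}{s^2+a^2(1-s^2)^2}\,ds. \tag{4}$$
The relation $x=X(v)$ has the symmetry $(\varepsilon,x,v)\mapsto(1/\varepsilon,-\tau x,-v)$. Thus
$$0<\theta<\pi/2-\omega,\qquad \tau\theta(\varepsilon)=\theta(1/\varepsilon)<\omega .$$

**Lemma 2.** *The function $v(x)$ has two continuations, which agree on $|\operatorname{Im}x|<\theta$:*

- *$v_l$, of period $2\pi i$, on the plane cut along $x_\pm+2\pi i\mathbb Z+[0,\infty)$;*
- *$v_r$, of period $2\pi i/\tau$, on the plane cut along $x_\pm+2\pi i\tau^{-1}\mathbb Z-[0,\infty)$.*

*Both tend to $i$ at $x_+$. Both have positive imaginary part in the strip $\Sigma=\{0<\operatorname{Im}x<\pi\min(1,1/\tau)\}$. With $r=\operatorname{Re}x-x_0$,*
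$$|\varepsilon+v_l|\le\begin{cases}\rho e^r,&r\le0,\\ \rho(1+r),&r\ge0,\end{cases}\qquad\quad |1-\varepsilon v_r|\le\rho e^{-\tau r}. \tag{5}$$

*Proof.* The right side of the equation for $v$ in (2) is bounded away from its poles. So $v$ continues along any path until it tends to $\pm i$, which requires $\operatorname{Re}x=x_0$. It omits the equilibria $-\varepsilon$ and $1/\varepsilon$, and on the real axis it increases from the first to the second. Since $e^{X(v)}$ has a simple zero at $-\varepsilon$, the function $v$ is holomorphic in $e^x$ for $|e^x|<e^{x_0}$.

Continue to the right along horizontal lines. The equation is real, so the sign of $\operatorname{Im}v$ is constant on each line. For $\operatorname{Im}x\in\pi\mathbb Z$ the solution is real. For $0<\operatorname{Im}x<\pi$ we have $\operatorname{Im}v>0$ and $x=X(v)$ with principal logarithms, so the only possible obstacle is $x_+$. It is an obstacle, since otherwise $v$ would be entire and omit two values. This constructs $v_l$.

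Put $\psi=(\varepsilon+v)/\rho$. When $|\psi|=1$, direct substitution gives
$$2\tau(\operatorname{Re}X(v)-x_0)=-\log(1-2\varepsilon\operatorname{Re}v)-2\varepsilon\operatorname{Re}v\ge0 .$$
Hence $|\psi|<1$ for $r<0$, and the Schwarz lemma gives $|\psi|\le e^r$ there. Next, with $\psi_\pm=(\varepsilon\pm i)/\rho$,
$$\frac{\psi'}{\psi}=\frac12\sum_\pm\frac1{1-\psi/\psi_\pm}.$$
When $|\psi|>1$, the real part of this is at most $1/(1+|\psi|)$, so $\partial_r|\psi|\le1$. This proves the claims for $v_l$. The symmetry gives those for $v_r$. ∎

Let $L_l$ and $L_r$ be the corresponding branches of $L$. Their common value $L_+$ at $x_+$ satisfies
$$\ell:=\operatorname{Re}L_+=\mu x_0-\log a-\tfrac12,\qquad \operatorname{Im}L_+=\tfrac\pi2-2\omega+\mu\theta .$$
Put $\zeta=1-\tau+\mu-i\varepsilon$ and $\eta=\varepsilon(1-i\varepsilon)$. Then $|\zeta|\le\rho$.

**Lemma 3.** *Let $x=x_++\xi\in\Sigma$ with $0\le\arg\xi\le\pi$, taking boundary values from above. Then*
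$$L_{r,l}=L_++\zeta\xi-\eta I_{r,l},\qquad \big|I_r-\tfrac23\xi^{3/2}\big|\le\tfrac14\rho|\xi|^2,\qquad \big|I_l+\tfrac23\xi^{3/2}\big|\le\tfrac14\rho|\xi|^2 .$$

*Proof.* Write $v=i+(1-i\varepsilon)p$. Then $L'=\zeta-\eta p$, so $I=\int_0^\xi p\,d\xi$. From (2),
$$\frac\xi{p^2}=\int_0^1\Big(\frac s{1-isp}+\frac s{1-\varepsilon sp}\Big)ds .$$
This number is never in $(-\infty,0]$ when $\operatorname{Im}v>0$. If $\operatorname{Re}p\cdot\operatorname{Im}p\ge0$ and $p\ne0$, its imaginary part is nonzero. Otherwise both denominators have positive real part; for $\operatorname{Im}p<0<\operatorname{Re}p$ this follows from $\operatorname{Im}v=1+\operatorname{Im}p-\varepsilon\operatorname{Re}p>0$.

Near $\xi=0$ we have $p\sim\pm\sqrt\xi$. By (5), the sign is $+$ for $v_r$ and $-$ for $v_l$. Let $p_0=\pm\sqrt\xi$ accordingly. By continuity, $\operatorname{Re}(p_0/p)>0$ throughout.

Partial fractions in (2) give $dp/d\xi=1/(2p)+D$, where
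$$(1-i\varepsilon)D=-\frac i4(1-i\varepsilon)^2+\frac{(1+i\varepsilon)^2}2\Big(\frac1{v+i}+\frac i2\Big).$$
The last bracket has modulus at most $\frac12$ for $\operatorname{Im}v\ge0$. So $|D|\le\rho/2$. Finally,
$$\frac{d(p-p_0)}{d\xi}=-\frac{p_0}{p}\,\frac{p-p_0}{2\xi}+D .$$
Along a ray from $0$, the first term decreases $|p-p_0|$. Hence $|p-p_0|\le\rho|\xi|/2$, and integration finishes the proof. ∎

## 5. The remaining sign changes

Let $y_+$ and $w_+$ be the values of $y$ and $w$ at $x_+$. Put
$$\phi=\arg y_+,\qquad Y=y_+/w_+,\qquad \gamma=\mu Y=e^{\mu x_+}-1,$$
$$K=\rho^2|x_+|,\qquad T=\rho^2|Y|,\qquad N=n+1.$$
Then $\arg Y=\phi+\mu\theta$. Since $y_+=x_+\int_0^1e^{-\mu x_+s}ds$, we have $\arg x_+-\mu\theta\le\phi\le\arg x_+$. Define the phase
$$\Psi(\varepsilon)=n\phi-\tfrac32(\phi+\mu\theta)+\omega-\lambda\big(\tfrac\pi2-2\omega+\mu\theta\big).$$

**Proposition 4.** *If $n\ge16$, $5j^2>2n$ and $\Psi(\varepsilon)=(2j-1)\pi/2$, then $(-1)^jF_n>0$.*

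The proof occupies this section. Note that $j\ge3$.

### 5.1 Elementary bounds

**The range $\varepsilon\le1$.** By (4), $\rho^2x_0$ and $\rho^2\theta$ are nonnegative and decreasing in $\varepsilon$. For the second, substitute $z=a(1/s-s)$. So $x_0$, $\theta$ and $K$ decrease too. To four decimals:

| $\varepsilon$ | 0.1 | 0.15 | 0.25 | 0.4 | 0.7 | 1 |
|---|---|---|---|---|---|---|
| $x_0$ | 1.8100 | 1.4138 | 0.9316 | 0.5267 | 0.1491 | 0 |
| $\theta$ | 1.4380 | 1.3726 | 1.2455 | 1.0685 | 0.7779 | 0.5708 |
| $K$ | 2.3348 | 2.0148 | 1.6526 | 1.3818 | 1.1802 | 1.1416 |

The function $\varepsilon e^{x_0}=\rho^{1-1/\tau}$ increases from $e^{-1/2}$. The function $\tau x_0$ is concave in $\tau$, with value $0.0896\ldots$ and slope $0.0047\ldots$ at $\tau=\frac14$. So it increases for $\varepsilon\le\frac12$ and never exceeds $0.094$.

Define $\delta=e^{\tau x_0}-1$ for $\varepsilon\le\frac14$, and $\delta=0.1$ for $\frac14<\varepsilon\le1$. Then
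$$\max(e^{\tau x_0}-1,\ \omega^2/8)\le\delta\le\varepsilon/2,\qquad \theta<\tfrac\pi2(1-\varepsilon/2),\qquad 0.97K\le T\le(1+\delta/2)K .$$
The bounds on $T$ follow from $Y=x_+\int_0^1e^{\mu x_+s}ds=2\mu^{-1}e^{\mu x_+/2}\sinh(\mu x_+/2)$ and $\mu\theta\le\pi/4$.

**The range $\varepsilon\le\frac14$.** Here also
$$\varepsilon\le0.635e^{-x_0},\qquad \varepsilon x_0\le0.234,\qquad \varepsilon|x_+|\le0.46,\qquad \delta\le\min(0.06,\ 0.242\varepsilon).$$
We claim that the hypotheses of Proposition 4 give
$$x_0\le H-\frac{\theta^2}{3H}\quad\text{with }H=\frac{n-3/2}{z_j},\qquad\text{and}\qquad N\sin^2\phi\ge3. \tag{6}$$

First, $(n-\frac32)\phi\ge z_j\pi/2-3\omega\ge z_j\theta$. So $x_0\le\theta\cot(\theta/H)$, which gives the first bound.

Next, $\phi\ge\arctan(5.3\varepsilon)-0.4\varepsilon\ge2\omega$. Hence $(n-1)\phi\ge\Psi=(2j-1)\pi/2$. For $2n<5j^2$ we have $(2j-1)^2N/(n-1)^2\ge1.3$. To see this, check $(j,n)=(3,22),(4,39),(5,62)$, and use $(2j-1)^2/n$ for $j\ge6$. So $\phi\ge\sqrt{3.207/N}$. The second bound follows from $\sin^2u\ge u^2(1-u^2/3)$.

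**The range $\varepsilon>1$** (Case P only). Here $x_0<0$, so $\operatorname{Re}\gamma\le0$. Integrating $|dy|$ from $v=0$ to $v=i$ gives
$$T\le\int_0^1(1-s^2)\Big(1-\frac{1-s^2}{\rho^2}\Big)^{-\rho^2/2}ds\le\pi-2,$$
since the integrand decreases with $\rho$. Also $T\ge|\gamma|\ge\sin\tau\theta\ge\sin(\frac\pi2-1)>\frac12$.

### 5.2 The contour

Let $R=3$ if $\varepsilon\le\frac14$, and $R=\frac52$ otherwise. Divide the disc $|y|\le R|y_+|$ into the *right sector* $|\arg y|<\phi$ and the complementary *left sector*. Use $L_r$ on the right. Use $L_l$ on the left, with the principal value of $x=-\mu^{-1}\log(1-\mu y)$.

In Case P, $dL_r/dy=(1-\varepsilon v_r)/w$ is a single-valued function of $w$ and is holomorphic at $w=0$. In both cases the cuts of $v_r$ miss the right sector. The cuts of $v_l$ at heights $\pm\theta$ miss the left sector. The two branches agree along $[0,y_+)$.

Cauchy's formula therefore writes $F_n/n!$ as a sum of three parts.

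1. The **main part** is
$$\frac1\pi\operatorname{Im}\Big(y_+^{-n}\int_0^1\Delta(s)(1+s)^{-N}ds\Big),$$
where $\Delta(s)=e^{\lambda L_l}-e^{\lambda L_r}$ at $y=(1+s)y_+$.
2. The **outer part** comes from the boundary circle, and from both sides of the two dividing rays for $2\le|y/y_+|\le R$. Here any constant may be subtracted from $e^{\lambda L}$.
3. The **further cuts** of $v_l$ inside the left sector contribute their jump integrals.

We measure all three in the unit
$$\mathcal U=\frac4{3\pi}\lambda aT^{3/2}e^{\lambda\ell}|y_+|^{-n}B,\qquad B=\frac{1.32}{n(n-1)\sqrt{n-3/2}} .$$
We have $B\le\int_0^1s^{3/2}(1+s)^{-N}ds$. Indeed, the integral over $(0,\infty)$ is
$$\frac{\Gamma(\frac52)\Gamma(n-\frac32)}{n!}\ge\frac{1.329}{n(n-1)\sqrt{n-3/2}},$$
and the integral over $(1,\infty)$ is at most $2^{3/2-n}/(n-\frac32)$.

### 5.3 The main part

On $y=(1+s)y_+$ we have $\xi=Ys\,m(\gamma s)$, where $m(z)=-z^{-1}\log(1-z)$. Let $0\le s\le1$. If $\varepsilon\le1$, then
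$$0\le\operatorname{Im}\xi\le s\theta\,\frac{1+\delta}{1-\delta}, \tag{7}$$
so $\operatorname{Im}x\le2\theta/(1-\delta)<\pi$. If $\varepsilon>1$, then $x\in\Sigma$ automatically. Thus Lemma 3 applies.

Also $\rho^2|\xi'(s)|\le T_*$, where
$$T_*=\frac{1+\delta/2}{1-\delta}K\quad(\varepsilon\le1),\qquad T_*=\pi-2\quad(\varepsilon>1).$$

With $\Theta=\lambda\eta(I_r-I_l)/2$, Lemma 3 gives
$$\Delta=2\sinh\Theta\cdot\exp\big(\lambda(L_++\zeta\xi-\eta(I_r+I_l)/2)\big).$$
Using $|\Theta^{-1}\sinh\Theta-1|\le e^{|\Theta|^2/6}-1$, we obtain
$$\Delta=\tfrac43\lambda\eta e^{\lambda L_+}(Ys)^{3/2}e^{h(s)}(1+E(s)),\qquad h=\tfrac32\log m(\gamma s)+\lambda\zeta\xi .$$
Here $|E|\le\frac38\sqrt{T_*s}+gs^2$, with
$$g=\big(1+\tfrac38\sqrt{T_*}\big)(e^\Omega-1),\qquad \Omega=\frac{aT_*^2}4+\frac{a^2}6\Big(\frac23T_*^{3/2}+\frac{T_*^2}4\Big)^2 .$$

The function $\log m$ is a Pick function, holomorphic off $[1,\infty)$. Its Nevanlinna representation gives $|(\log m)'(z)|\le(\log m)'(0.1)<0.55$ for $\operatorname{Re}z\le0.1$. Hence
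$$|h'|\le\beta:=b+\lambda T_*\cos\omega,\qquad b:=0.83\,T_*\sin^2\omega .$$
So $|\operatorname{Im}h|\le cs$ and $\operatorname{Re}h\ge-\beta_-s$ hold with $c=\beta_-=\beta$.

For $\varepsilon\le\frac14$ we may instead take
$$c=b+\lambda\pi/2,\qquad \beta_-=b .$$
Indeed, $\arg Y<1.14$ and $|\gamma|<0.12$ give $\operatorname{Re}\xi\ge0$. Also $\varepsilon|\xi|\le s$, and (7) gives $\operatorname{Im}\xi\le\pi s/2$. Thus $\operatorname{Re}(\zeta\xi)\ge0$ and $|\operatorname{Im}(\zeta\xi)|\le\pi s/2$.

Let $\langle\cdot\rangle$ denote the mean on $[0,1]$ with weight $W=s^{3/2}e^{\operatorname{Re}h}(1+s)^{-N}$. The derivatives of $s(1+s)W$ and $s^2(1+s)W$ have nonnegative integrals. This gives
$$(n-\tfrac52-\beta)\langle s\rangle\le\tfrac52+\beta\langle s^2\rangle,\qquad (n-\tfrac72-2\beta)\langle s^2\rangle\le\tfrac72\langle s\rangle .$$
So $\langle s\rangle\le\bar s$ and $\langle s^2\rangle\le\vartheta\bar s$, where
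$$\vartheta=\frac{7/2}{n-7/2-2\beta},\qquad \bar s=\frac{5/2}{n-5/2-\beta(1+\vartheta)} .$$
The denominators are positive by §5.6. The same estimate with $h=0$, together with Jensen's inequality, gives $\int_0^1W\ge Be^{-5\beta_-/(2n-5)}$.

The argument of $y_+^{-n}\eta e^{\lambda L_+}Y^{3/2}$ is $-\Psi$, and $e^{-i\Psi}=(-1)^ji$. Therefore $(-1)^j$ times the main part is at least $\mathcal M\,\mathcal U$, provided that
$$\mathcal M=e^{-5\beta_-/(2n-5)}\Big(1-\big(\tfrac12c^2+g\big)\vartheta\bar s-\tfrac38\sqrt{T_*\bar s}\Big) \tag{8}$$
is positive.

### 5.4 The outer part

Let $|y|=\sigma|y_+|$ with $\sigma=1+s\in[2,R]$.

**Suppose $\varepsilon\le1$.** On the right sector, integrate (2) along the radius and use (5). This gives
$$|L|\le\kappa_0\sigma,\qquad \kappa_0=K\big((1+\delta)\cos\omega+\sin^2\omega\big).$$
In the same way $|L_+|\le\kappa_0$.

On the left sector, $|w|$ increases with $|\arg y|$. So $|w/w_+|\ge|1-\gamma s|\ge1-s(e^{\mu x_0}-1)$. It follows that
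$$\operatorname{Re}x-x_0\le\bar r:=(1+2\delta)sx_0,\qquad |x|\le\frac{\sigma|Y|}{1-s\delta}. \tag{9}$$
For the second bound, integrate $dx=dy/w$ along the radius. On the portion $|y|\le|y_+|$ use $|w/w_+|\ge\cos(\mu\theta/2)\ge1-\delta$.

Now $L'-(1+\mu)=-\varepsilon(\varepsilon+v_l)$. Integrate this horizontally from $-\infty$ to $x$, and from $-\infty$ to $0$. By (5),
$$|L-(1+\mu)x|\le J:=\varepsilon\rho\big(e^{-x_0}+1+\bar r+\bar r^2/2\big).$$
Consequently $\operatorname{Re}L\le\kappa_1\sigma$ and $|L|\le\kappa_2\sigma$ on the whole outer contour, where
$$\kappa_1=\max_\sigma\max\Big(\kappa_0,\ \frac{\rho^2(x_0+\bar r)+J}\sigma\Big),\qquad \kappa_2=\max_\sigma\max\Big(\kappa_0,\ \frac{(1+\delta/2)K}{1-s\delta}+\frac J\sigma\Big).$$
By convexity it suffices to take $\sigma\in\{2,R\}$.

If $\lambda=1$, subtract nothing and put $\kappa=\kappa_1$. If $\lambda\le\frac12$, subtract $1$ and put
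$$\kappa=\tfrac12(\kappa_2+\log2)+\tfrac14\ell .$$
The function $e^{(1-\lambda)\ell}(e^{\lambda\kappa_2\sigma}-1)/\lambda$ increases with $\lambda$, because $\kappa_2\sigma\ge2\ell$. So in either case the resulting function has modulus at most $\lambda e^{(\lambda-1)\ell}e^{\kappa\sigma}$.

On $[2,R]$ we have $e^{\kappa\sigma}\le e^{2\kappa}(\sigma/2)^{(1+R/2)\kappa}$. Also $ae^\ell\ge e^{-1/2}$. Hence the outer part has modulus at most $\mathcal O\,\mathcal U$, where
$$\mathcal O=\frac{4.07\,e^{2\kappa}}{2^nBK^{3/2}}\Big(\frac2{\pi n'}+\Big(\frac2R\Big)^{n'}\Big),\qquad n'=n-(1+R/2)\kappa . \tag{10}$$

**Suppose $\varepsilon>1$.** Then $\cos\omega\le\sqrt2\,a$. On the right sector, and wherever $|\operatorname{Im}x|\le\theta$, we have $L=L_r$. There (5) gives $|L|\le\sigma T\cos\omega$, and also $|L_+|\le T\cos\omega$. So $|L-L_+|\le5aT$.

At the remaining points of the upper half plane put $z=y/y_+-1$. Then $\operatorname{Im}z\ge0$ and $\operatorname{Im}(\gamma z)\ge0$. Since $\arg\gamma\in[\pi/2,\pi)$, we get $\operatorname{Re}z\ge0$ and $\operatorname{Re}(\gamma z)\le0$. Thus
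$$U:=\rho^2|\xi|\le T|z|\le T\sqrt{R^2-1}\le2.3T .$$
Lemma 3 gives
$$|L-L_+|\le U\cos\omega+a\big(\tfrac23U^{3/2}+\tfrac14U^2\big)\le7.3aT .$$
Since $7.3aT\le4.17$, we have $|e^{\lambda L}-e^{\lambda L_+}|\le112\lambda aTe^{\lambda\ell}$ on the whole outer contour. So we may take
$$\mathcal O=\frac{84\pi}{2^nB\sqrt T}\Big(\frac2{\pi n}+0.8^n\Big)\le0.27 .$$

### 5.5 The further cuts

For $\varepsilon>1$ there are none, because $|\operatorname{Im}x|<\pi$. For $\frac14<\varepsilon\le1$ there are none, because (9) gives $|x|<4.9<2\pi-\theta$.

Let $\varepsilon\le\frac14$. We show that the further cuts contribute at most $0.14\,\mathcal U$ in modulus.

The upper cuts have heights $\theta_1=2\pi-\theta$, $\theta_2=2\pi+\theta$, and so on. Thus $\theta_k\ge\nu_k\pi/2$, where $\nu_1=3$ and $\nu_k=2k+0.78$ for $k\ge2$.

At a point $x=x_0+r+i\theta_k$ of the left sector, define $s\in[0,2]$ by $\operatorname{Re}y=(1+s)\operatorname{Re}y_+$. Put $x_1=x_0+0.21$. Then
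$$r\le sx_1,\qquad |dy|\le1.07|y_+|\,ds,\qquad \operatorname{Im}y\ge\nu_k\operatorname{Im}y_+ . \tag{11}$$

These are immediate in Case Z. In Case P, write $\operatorname{Re}w_+=e^{-\mu\tilde x}$, so that $\tilde x\le x_0+0.078$. Then $e^{-\mu r}\ge1-s(e^{\mu\tilde x}-1)$. The first bound follows as in (9), using $\tau\tilde x^2\le0.0638$.

Next, $\sin\mu\theta_k\le|\mu y|\le1.38\varepsilon$, so $\mu\theta_k\le1.41\varepsilon$. This gives the second bound. It also gives
$$\frac{\operatorname{Im}y}{\operatorname{Im}y_+}\ge(1-2\delta)\frac{\sin\mu\theta_k}{\mu\theta}\ge(1-0.57\varepsilon)\frac{\theta_k}\theta\ge\nu_k,$$
because $\theta\le\frac\pi2(1-0.62\varepsilon)$. This proves (11).

By periodicity and conjugation, the jump at this point has the same modulus as the jump at $x_++r$. By Lemma 3 it is at most
$$\tfrac43\lambda\varepsilon\rho\, e^{\lambda\ell}r^{3/2}(1+0.39\sqrt r)\exp\Big(\lambda r+\lambda\varepsilon\rho\big(\tfrac23r^{3/2}+\tfrac14\rho r^2\big)\Big).$$
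We have $\varepsilon\rho\le0.81e^{-x_1}$. So the exponent is at most $\lambda s(x_0+0.75)$, which is at most $0.187Ns$ by (6). Also $x_1\le N/5$ and $x_1\le1.05|Y|$.

By (6) and (11),
$$|y/y_+|^2\ge(1-3/N)(1+s)^2+3\nu_k^2/N .$$
For $k=1$ the right side is at most $9$, and it equals
$$\Big(1+\frac{24}N\Big)\Big(1+\frac{N-3}{N+24}(2s+s^2)\Big).$$
On $[0,2]$ we have $\frac12\log\big(1+\frac{14}{41}(2s+s^2)\big)\ge0.328s$. Indeed, the left side is convex and then concave, so it suffices to check the slope at $0$ and the value at $2$. Therefore
$$|y/y_+|^{-N}\le\Big(1+\frac{24}N\Big)^{-N/2}e^{-0.328Ns}\Big(1+\frac{\nu_k^2-9}{51}\Big)^{-17/2}.$$

The last factor sums over $k$ to less than $1.15$. Moreover
$$\int_0^\infty s^{3/2}\big(1+0.39\sqrt{Ns/5}\big)e^{-0.14Ns}ds\le309N^{-5/2}.$$
So the total contribution, divided by $\mathcal U$, is at most
$$410\,(1+24/N)^{-N/2}N^{-5/2}/B<0.14 .$$
For $N=17,18$ the last inequality is a direct evaluation. For $N\ge19$ use $B\ge1.32N^{-5/2}$.

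### 5.6 The constants

It remains to show that $\mathcal M>\mathcal O+0.14$ for $\varepsilon\le\frac14$, and that $\mathcal M>\mathcal O$ otherwise.

The table gives upper bounds for the parameters at $n=16$. Its last two columns follow by substitution in (8) and (10), except for $\mathcal O$ in the last row, which was found in §5.4. All entries are rounded in the safe direction.

| range of $\varepsilon$ | $T_*$ | $\beta$ | $c$ | $\beta_-$ | $g$ | $\kappa$ | $\mathcal M\ge$ | $\mathcal O\le$ |
|---|---|---|---|---|---|---|---|---|
| $(0,0.1]$, $\lambda=1$ | 2.76 | 2.76 | 1.60 | 0.03 | 0.34 | 2.76 | 0.45 | 0.29 |
| $(0,0.1]$, $\lambda\le\frac12$ | 3.20 | 1.63 | 0.81 | 0.03 | 0.34 | 2.85 | 0.62 | 0.36 |
| $(0.1,0.15]$ | 2.46 | 2.48 | 1.62 | 0.05 | 0.52 | 2.55 | 0.48 | 0.22 |
| $(0.15,0.25]$ | 2.21 | 2.26 | 1.68 | 0.11 | 0.76 | 2.39 | 0.48 | 0.20 |
| $(0.25,0.4]$ | 1.93 | 2.02 | 2.02 | 2.02 | 0.91 | 2.04 | 0.31 | 0.22 |
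| $(0.4,0.7]$ | 1.62 | 1.77 | 1.77 | 1.77 | 0.87 | 1.93 | 0.40 | 0.21 |
| $(0.7,1]$ | 1.38 | 1.55 | 1.55 | 1.55 | 0.59 | 1.91 | 0.48 | 0.21 |
| $(1,\infty)$ | 1.15 | 1.31 | 1.31 | 1.31 | 0.35 | n/a | 0.56 | 0.27 |

**Rows 3–7.** These use only monotonicity.

- Evaluate $x_0$, $\rho^2x_0$, $K$ and $-\log a$ at the left endpoint.
- Evaluate $a$, $\varepsilon\rho$, $\delta$, $e^{-x_0}$ and the $K$ in the denominator of (10) at the right endpoint.
- Evaluate the increasing factors $\sin^2\omega$, $0.83\sin^2\omega+\cos\omega$ and $(1+\delta)\cos\omega+\sin^2\omega$ at the right endpoint.
- Use $\ell\le\delta-\log a-\frac12$, and take the larger of the two values of $\kappa$.

**Row 8.** Use $a\le\frac12$ and $0.83\sin^2\omega+\cos\omega\le1.132$.

In rows 3–8 the parameters do not depend on $n$, and both bounds improve as $n$ grows.

**Rows 1–2.** Put $\bar K=(x_0^2+\pi^2/4)^{1/2}$, so that $K\le\rho^2\bar K$. Substitute $\varepsilon\le0.1\,e^{x_0(0.1)-x_0}$ in the definitions. For $x_0\ge1.81$ the exponential decay outweighs the polynomial factors, so each correction term below is largest at $\varepsilon=0.1$. Evaluating there gives
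$$T_*,\ \beta,\ \kappa_0\le\bar K+0.1,\qquad \kappa_1\le\max(\bar K+0.1,\ x_0+0.5),\qquad \kappa_2\le\bar K+0.55,$$
$$\ell\le x_0+0.03,\qquad b\le0.021,\qquad g\le0.34 .$$
For $b$ and $g$ we used $T_*\le x_0+0.7$.

By (6), $x_0\le H-0.68/H$. Hence
$$x_0\le2.14+0.19(n-16)\quad(\lambda=1),\qquad x_0\le2.67+0.22(n-16)\quad(\lambda\le\tfrac12).$$
With $K\ge2.334$ in (10), this gives the first two rows at $n=16$.

For each unit increase of $n$, the bounds for $(T_*,\beta,\kappa)$ grow by $(0.19,0.19,0.19)$ in row 1, and by $(0.22,0.11,0.17)$ in row 2. So $T_*/(n-\frac52)$, $\beta/(n-\frac52)$ and $\vartheta$ do not increase, and the bound for $\mathcal M$ persists. The bound for $\mathcal O$ is multiplied at each step by at most $\frac12e^{0.38}\cdot1.18<1$.

The required inequality holds in every row. This proves Proposition 4. ∎

## 6. Proof of the Theorem

Let $j_0\ge2$ be the largest integer with $5j_0^2\le2n$. Put $\tau_0=0$. Proposition 1 gives points $\tau_0<\tau_1<\dots<\tau_{j_0}$ with $(-1)^jF_n>0$ at $\tau_j$.

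The phase $\Psi$ is continuous and tends to $-\lambda\pi/2$ as $\varepsilon\to0$. For $j>j_0$, let $\tau_j$ be the smallest $\tau$ with $\Psi=(2j-1)\pi/2$, when it exists. These points increase with $j$. By Proposition 4, $(-1)^jF_n>0$ at $\tau_j$.

We check that the two lists are in the right order. Put $z=z_{j_0+1}$. Then
$$\tau_{j_0}=\Lambda_{j_0}^{-1/2}\frac{A_{j_0}}{A_{j_0+1}}\le\frac{e^{-2n/z}}{3r_{j_0}}<\frac1{16}.$$
If $\tau_{j_0+1}\le\frac1{16}$, then (6) gives
$$\tau_{j_0+1}\ge e^{-1-2x_0}\ge e^{-1+3/z}e^{-2n/z}.$$
For $j_0=2$ we have $e^{-1+3/z}\ge e^{-1/2}>\frac49=1/(3r_2)$. For $j_0\ge3$ we have $e^{-1}>\frac13\ge1/(3r_{j_0})$. So $\tau_{j_0}<\tau_{j_0+1}$ in all cases.

**Case Z.** Here $\Psi(1)=(n-1)\pi/2$. So $\tau_j$ exists and is at most $1$ for every $j\le\lfloor n/2\rfloor$. This gives $\lfloor n/2\rfloor$ distinct zeros of $Z_n$ in $(-1,0)$. Since $Z_n$ is palindromic, their reciprocals are zeros too, and $-1$ is a zero when $n$ is odd. We have found $n$ distinct negative zeros.

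**Case P.** As $\varepsilon\to\infty$, we have $|w_+|\to\infty$, and $\omega$, $\tau\theta$ and $\phi$ all tend to $\pi/2$. Hence $\Psi\to(n-2)\pi/2$, and $\tau_j$ exists for every $j\le\lfloor n/2\rfloor-1$.

Let $d=\lfloor(n-1)/2\rfloor$, so that $\deg P_n\le d$. For even $n$ we already have $d$ sign changes. For odd $n$ we have $d-1$ of them. In that case $[t^d]P_n>0$ by (F1) and (F2), which gives one more sign change as $t\to-\infty$. So $P_n$ has $d$ distinct negative zeros. ∎

**Remark.** Formula (F1) defines $Z_n$ for every $\lambda>0$, but the conclusion fails for each $\lambda>1$. Indeed, $[t^0]Z_n=\lambda^n$ and $[t^1]Z_n\le\lambda(\lambda+1)^n$, while (3) still gives $[t^2]Z_n\ge(\lambda/6-o(1))(\lambda+3)^n$. Since $\lambda(\lambda+3)>(\lambda+1)^2$, log-concavity fails for large $n$. The braid matroids, at $\lambda=1$, lie exactly at this threshold.
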